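\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newcommand{\Bb}{\overline B}
\newcommand{\Kb}{\overline K}
\newcommand{\Ord}{\mathcal O}

\begin{document}

\begin{center}
{\Large\bf\boldmath Heavy-quark limit of the topological amplitudes for\\[2pt]
hidden- and open-charm tetraquark production in $B$ decays}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Flavor symmetry expresses the decays of a $B$ meson into a tetraquark and a light meson
through four topological amplitudes, but leaves their sizes open. We derive their scaling
in the heavy-quark limit with soft-collinear effective theory, to all orders in $\alpha_s$
and without flavor SU(3). For both hidden and open charm, the amplitudes $T_1$ and $E$ are
suppressed by $\Lambda/Q$ relative to $T_2$ and $T_3$, where $\Lambda$ is the hadronic
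scale and $Q$ is the heavy-quark mass or the meson energy. In the open-charm case, the
surviving amplitudes are convolutions of common soft functions. Of the 36 channels with a
flavor-exotic open-charm state and a pion or kaon, 12 vanish at leading power, and all
rate ratios within an isospin group are fixed. The results do not depend on the internal
structure of the tetraquark and also hold for the continuum under it.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The $X(3872)$~\cite{X3872} was the first of a long series of exotic candidates found in
$B$ decays (see~\cite{reviews} for reviews). The charged states
$Z(4430)$~\cite{Z4430}, $Z_c(4200)$~\cite{Z4200} and $Z_{cs}(4000)$~\cite{Zcs} contain a
$c\bar c$ pair and a light quark pair. The states $T^*_{cs0}(2870)^0$ and
$T^*_{cs1}(2900)^0$~\cite{Tcs}, and $T^*_{c\bar s0}(2900)^{0,++}$~\cite{Tcsbar}, have a
single charm quark and four different flavors. To confirm them and find their partners, it
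is important to know which production channels are favored.

Qin, Qiu and Yu~\cite{QQY} addressed this question with topological diagrams. They wrote
the decays into a tetraquark and a light meson in terms of four amplitudes, $T_1$, $T_2$,
$T_3$ and $E$, and listed isospin equalities. They inferred from observed modes which
amplitudes should be large, and expected $E$ to be small. Chua~\cite{Chua} gave the full
decomposition for the open-charm $\mathbf 6$ and $\overline{\mathbf{15}}$ multiplets. Shi,
Zhang and Xing~\cite{SZX} combined SU(3) relations with a molecular description. Symmetry
alone does not order the amplitudes. In particular, it gives no equality of rates between
the $b\to c\bar ud$ channels tabulated in~\cite{QQY}.

In this work, we obtain the ordering from the heavy-quark limit of QCD, using
soft-collinear effective theory (SCET)~\cite{SCET}. The tetraquark remains inside a soft
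matrix element, so its structure need not be known. We find that $T_1$ and $E$ are power
suppressed. The three SU(3) amplitudes of a sextet, and the four of a
$\overline{\mathbf{15}}$, are thereby reduced to two. We also obtain new rate ratios which
need only isospin, and a factorization formula for the remaining open-charm amplitudes.

The closest earlier work is the factorization theorem of Mantry, Pirjol and Stewart for
color-suppressed $\Bb\to D^{(*)}M$ decays~\cite{MPS}, whose operators and jet functions we
use. It has been extended to isoscalar mesons~\cite{BMS}, excited charmed
mesons~\cite{Mantry} and baryons~\cite{LLSW}. Grinstein and Pirjol~\cite{GP} showed how to
include soft final-state hadrons in SCET matrix elements. Suzuki~\cite{Suzuki} proposed
selection rules for corners of three-body Dalitz plots on the basis of factorization,
including the depletion of $\Bb^0\to D^0\pi^-\pi^+$ with a soft $\pi^-$. These rules are
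precursors of the zeros found here. To our knowledge, the power counting of tetraquark
production and the rate ratios that follow from it have not been given before.

Section~\ref{sec:topo} derives the power counting and applies it first to hidden-charm
and then to open-charm tetraquarks. Section~\ref{sec:con} summarizes the results and their
limitations.

\section{Topological amplitude analysis}
\label{sec:topo}

We study $\Bb\to XM$, with $\Bb=B^-,\Bb^0,\Bb^0_s$ and $M$ a light pseudoscalar or vector
meson. The tree operators of $b\to c\bar cs$ produce a hidden-charm system $X$, and those
of $b\to c\bar uq$ ($q=d,s$) an open-charm one. We take
\begin{equation}
m_b\sim m_c\sim E_M\sim Q\gg\Lambda ,\qquad \lambda\equiv\sqrt{\Lambda/Q}.
\end{equation}
The strange quark mass and the excitation energy of $X$ are of order $\Lambda$, and the
relative motion of a $c\bar c$ pair in $X$ is counted as soft. Thus $X$ can be a compact
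state, a molecule, or an unbound pair such as $D_s^+\pi^-$. We call an open-charm $X$
exotic if its strangeness and isospin $(S,I)$ differ from the values $(0,\frac12)$ and
$(1,0)$ of ordinary mesons. Isospin is taken to be exact. Unless stated otherwise, $M$ has
nonzero isospin, so $M=\pi,\rho,K,K^*$.

The topologies of~\cite{QQY} differ in the origin of the constituents of $M$:
\begin{center}
\begin{tabular}{clcc}\hline\hline
 & Constituents of $M$ & $n_s$, hidden charm & $n_s$, open charm\\\hline
$T_2$ & weak-vertex light quark, pair-created antiquark & 1 & 2\\
$T_3$ & weak-vertex $\bar u$, pair-created quark & -- & 2\\
$T_1$ & spectator, pair-created quark & 3 & 4\\
$E$ & both pair-created (spectator annihilated) & 3 & 4\\\hline\hline
\end{tabular}
\end{center}
Here $n_s$ counts the light-quark lines that connect the soft system, $\Bb$ and $X$, to
the weak vertex or to $M$. We will show that, up to logarithms and a normalization common
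to all channels of a given weak transition,
\begin{equation}
A=\Ord\big((\Lambda/Q)^{n_s/2}\big),
\qquad\text{so that}\qquad
T_1,\,E=\Ord(\Lambda/Q)\times T_{2,3}.
\label{eq:main}
\end{equation}
The second statement, like all ratios below, presumes that the leading matrix element does
not vanish accidentally for the state in question.

The derivation uses the two-step matching
$\text{QCD}\to\text{SCET}_{\rm I}\to\text{SCET}_{\rm II}$, through the following two
results.
\begin{itemize}
\item[(a)] In SCET$_{\rm I}$~\cite{SCET}, each gauge-invariant collinear quark or gluon
field is of order $\lambda$ or smaller, and each soft light-quark field is of order
$\lambda^3$. Derivatives, Wilson lines, soft gluon fields and light-quark masses carry
non-negative powers. A Lagrangian vertex with collinear fields has a measure
$d^4x\sim\lambda^{-4}$, and the action starts at order $\lambda^0$.
\item[(b)] A time-ordered product of order $\lambda^p$ matches onto SCET$_{\rm II}$
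operators with $N$ collinear fields that are of order $\lambda^{p+N}$ or smaller, because
each external collinear field is lowered from $\lambda$ to $\lambda^2$. Derivatives and
coefficient functions in SCET$_{\rm II}$ scale with integer powers of $\lambda^2$, up to
logarithms~\cite{BPS,BF}.
\end{itemize}
As usual in SCET, we assume that this scheme gives the correct power of $\Lambda/Q$. That
is, endpoint regions of convolution integrals, and the long-distance terms of~\cite{MPS},
change the scaling at most by logarithms. The known scaling of the $B\to\pi$ form factor
and of $\Bb^0\to D^0\pi^0$ rests on the same assumption. We do not assume that the
convolutions converge. The heavy-quark fields are common to all terms and are left out of
the counting.

Let $w$ be the number of light-quark fields in the weak operator: $w=1$ for
$b\to c\bar cs$ and $w=2$ for $b\to c\bar uq$. Consider an SCET$_{\rm I}$ weak vertex with
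$k$ soft light-quark fields and $l$ collinear fields. It must change $w$ light flavors, so
$k+l\ge w$. By (a), its power of $\lambda$ is at least
\begin{equation}
3k+l\ge w+2k\ge w+k .
\label{eq:weak}
\end{equation}
Next consider a Lagrangian vertex that couples $k\ge1$ soft light-quark fields to the
collinear sector. It contains at least two collinear fields, since the large momentum
component is conserved. Its power is therefore at least
\begin{equation}
3k+2-4\ge k .
\label{eq:lag}
\end{equation}
Equality requires $k=1$, and holds for the soft-collinear quark Lagrangian
$\mathcal L^{(1)}_{\xi q}$. Vertices with $k=0$ have non-negative power. Purely soft
interactions conserve isospin and strangeness, and are kept to all orders in the matrix
element between $\Bb$ and $X$. Adding (\ref{eq:weak}) and (\ref{eq:lag}), any
time-ordered product with $n_s$ soft light-quark fields has $p\ge w+n_s$.

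Let $\lambda^\delta$ be the order of a resulting SCET$_{\rm II}$ operator. Its collinear
part creates a color singlet, so $N\ge2$. Soft quark fields are its only ingredients with
an odd power of $\lambda$. Hence (b) gives
\begin{equation}
\delta\ge w+n_s+N,\qquad \delta\equiv n_s \pmod 2 .
\label{eq:delta}
\end{equation}
For both $w=1$ and $w=2$, it follows that
\begin{equation}
\delta\ge n_s+4 ,
\label{eq:bound}
\end{equation}
which is the first statement in (\ref{eq:main}). Equality in (\ref{eq:bound}) requires
$N\le3$ for $w=1$ and $N=2$ for $w=2$. In either case, the operator contains at most one
collinear quark-antiquark pair.

It remains to find the flavor structure of the leading operators. Each open light-quark
line in a matching diagram conserves flavor and joins two ends, which lie on the weak
vertex, on a soft field or on a collinear field. Collinear quark fields come in pairs, so
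$n_s\equiv w\pmod 2$. For an operator that saturates (\ref{eq:bound}), two rules apply.
\begin{itemize}
\item[(i)] The two ends on the weak vertex, present for $w=2$, have different flavors and
cannot be joined to each other.
\item[(ii)] The collinear quark pair must be present, and its two fields cannot be joined
to each other. Otherwise the collinear operator would be an isoscalar and could not
create $M$.
\end{itemize}
These rules hold for any number of gluons and closed quark loops. We now apply them to the
two transitions.

\subsection{Hidden-charm tetraquarks}

For $b\to c\bar cs$, the number $n_s$ is odd. The lowest order is $\delta=5$, and it
requires $n_s=1$. There are then four ends: the weak $s$ quark, the collinear quark, the
collinear antiquark and one soft field. By (ii) and the direction of fermion flow, the
weak $s$ quark becomes the quark of $M$. The antiquark of $M$ is joined to the soft field,
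which creates a quark of the same flavor. This is the topology $T_2$. All other
contributions have $\delta\ge7$, which establishes (\ref{eq:main}) for hidden charm.

The operators with $\delta=5$ do occur. Their light-quark part is that of the
heavy-to-light form factor~\cite{BPS,BF}. In $\Bb\to J/\psi\Kb$ the soft field annihilates
the spectator, whereas here it adds a quark to $X$. Thus the extra light quarks of the
tetraquark cost no power of $\Lambda/Q$ in the matching. These operators have
endpoint-divergent convolutions, so we use only their order and their flavor.

\begin{table}[ht]
\centering
\caption{Hidden-charm channels, their topological amplitudes from~\cite{QQY}, and the
order of the rate relative to the leading one. For the isoscalar $\phi$, rule (ii) does not
apply, and a flavor-singlet term can accompany $T_2$ at the same power.}
\label{tb:hidden}
\vspace{4pt}
\renewcommand{\arraystretch}{1.25}
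\begin{tabular}{lcc}\hline\hline
Modes & Amplitudes & Rate\\\hline
$\Bb^0\to T_{c\bar cu\bar d}K^{-}$,\quad $B^-\to T_{c\bar cd\bar u}\Kb^{0}$ & $T_2$ & $1$\\
$B^-\to T_{c\bar cs\bar u}\phi$,\quad $\Bb^0\to T_{c\bar cs\bar d}\phi$ & $T_2$ & $1$\\
$\Bb_s^0\to T_{c\bar cu\bar s}K^{-}$,\quad $T_{c\bar cd\bar s}\Kb^{0}$ & $T_2+E$ & $1$\\\hline
$\Bb^0\to T_{c\bar cs\bar u}\pi^+$,\quad $B^-\to T_{c\bar cs\bar d}\pi^-$ & $T_1$ & $\Lambda^2/Q^2$\\
$B^-\to T_{c\bar cs\bar u}\pi^0$,\quad $\Bb^0\to T_{c\bar cs\bar d}\pi^0$ & $T_1/\sqrt2$ & $\Lambda^2/Q^2$\\
$\Bb_s^0\to T_{c\bar cs\bar u}K^{+}$,\quad $T_{c\bar cs\bar d}K^{0}$ & $T_1+E$ & $\Lambda^2/Q^2$\\
$\Bb_s^0\to T_{c\bar cu\bar d}\pi^-$,\quad $T_{c\bar cd\bar u}\pi^+$ & $E$ & $\Lambda^2/Q^2$\\\hline\hline
\end{tabular}
\end{table}

Table~\ref{tb:hidden} shows that eight of the fourteen channels of~\cite{QQY} are
suppressed. The cleanest comparison is
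\begin{equation}
\frac{\Gamma(\Bb^0_s\to T_{c\bar cs\bar u}K^+)}{\Gamma(\Bb^0_s\to T_{c\bar cu\bar s}K^-)}
=\Ord(\Lambda^2/Q^2).
\label{eq:bs}
\end{equation}
The two tetraquarks are charge conjugates, so their masses, widths and decay fractions
cancel. By CP symmetry, the numerator also equals the rate of
$B^0_s\to T_{c\bar cu\bar s}K^-$. The final state $f=T_{c\bar cu\bar s}K^-$ is therefore
flavor specific in the heavy-quark limit. Neglecting CP violation in mixing, its tagged
asymmetry is
\begin{equation}
\frac{\Gamma(\Bb^0_s(t)\to f)-\Gamma(B^0_s(t)\to f)}
     {\Gamma(\Bb^0_s(t)\to f)+\Gamma(B^0_s(t)\to f)}
=\frac{\cos\Delta m_st}{\cosh(\Delta\Gamma_st/2)}+\Ord(\Lambda/Q).
\end{equation}

The states of~\cite{Z4430,Z4200,Zcs} were all seen in $T_2$ channels. This agrees with
(\ref{eq:main}), but the agreement is only qualitative: for $m_X=4$~GeV the meson energy
is just $1.1$--$1.2$~GeV. A direct test is to compare the $J/\psi K^+$ and $J/\psi K^-$
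spectra in tagged $\Bb^0_s\to J/\psi K^+K^-$ decays.

\subsection{Open-charm tetraquarks}

For $b\to c\bar uq$, the number $n_s$ is even. A soft operator with $n_s=0$ cannot change
$(S,I)$, and so cannot produce an exotic $X$. The lowest order is then $\delta=6$, with
$n_s=2$ and $N=2$. The two soft fields cannot be joined to each other, because the soft
operator would again leave $(S,I)$ unchanged. Together with (i) and (ii), this forces one
line of each type: weak--collinear, weak--soft and collinear--soft. The weak--collinear
line is either the quark $q$, giving $T_2$, or the $\bar u$, giving $T_3$. All other
contributions have $\delta\ge8$. This establishes (\ref{eq:main}) for open charm.

Let $M^a_b$ be the coefficient of $a\bar b$ in the meson, with
$\pi^0=(u\bar u-d\bar d)/\sqrt2$. Let $X^a_{bi}$ be the coefficient of $a\bar b\bar\imath$
in the isospin wave function of $X$, where the last slot belongs to the spectator of
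$\Bb_i=b\bar\imath$. The soft bilinear $\bar q_aq_b$ that reaches an exotic state is an
isodoublet or an isotriplet. By the Wigner--Eckart theorem, its matrix element is
$X^a_{bi}$ times a single reduced matrix element. Therefore
\begin{equation}
A(\Bb_i\to XM)=V_{cb}V_{uq}^*
\Big[\,T_2\sum_b M^q_b\,X^b_{ui}+T_3\sum_a M^a_u\,X^q_{ai}\Big],
\label{eq:flavor}
\end{equation}
up to terms smaller by $\Lambda/Q$. Here $T_2$ and $T_3$ depend on the isospin multiplets
of $\Bb$, $X$ and $M$. The soft and collinear matrix elements have not been expanded in
$m_s/\Lambda$.

The two amplitudes can be written in factorized form. At $\delta=6$, both
(\ref{eq:weak}) and (\ref{eq:lag}) are saturated. The only time-ordered product is thus
the leading weak operator with two insertions of $\mathcal L^{(1)}_{\xi q}$, which is the
one matched in~\cite{MPS}. That matching is an operator relation and does not depend on the
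soft external states. For a meson of helicity zero, moving along the light-like direction
$n$, it gives
\begin{equation}
T_{2,3}=f_M\sum_{\sigma=0,8}\,\sum_{h=L,R}\int dz\,dx\,dk_1dk_2\;
C^{(\sigma)}_h(z)\,J^{(\sigma)}_{2,3}(z,x,k_1,k_2)\,
\mathcal S^{(\sigma)}_h(k_1,k_2)\,\phi_M(x)+T_{2,3}^{\rm long}.
\label{eq:fact}
\end{equation}
Here $f_M$ and $\phi_M$ are the decay constant and the leading-twist distribution
amplitude. The $C^{(\sigma)}_h$ are the hard coefficients of~\cite{MPS}, with
$C_R^{(\sigma)}=\Ord(\alpha_s(Q))$. The jet functions $J_2$ and $J_3$ are those of the
color-suppressed and the exchange contractions of~\cite{MPS}, respectively. The soft
functions, which absorb the normalization, are defined by
\begin{equation}
\langle X|\big[\bar h^{(c)}_{v'}\slashed nP_h\,t^\sigma h^{(b)}_v\big]
\big[(\bar q_a)_{k_1}\slashed nP_L\,t^\sigma(q_b)_{k_2}\big]|\Bb_i\rangle
\;\propto\; X^a_{bi}\,\mathcal S^{(\sigma)}_h(k_1,k_2).
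\label{eq:soft}
\end{equation}
The color structure $t^\sigma\otimes t^\sigma$ is singlet or octet, $k_{1,2}$ are
light-cone momenta, and Wilson lines are implied. The term $T^{\rm long}$ comes from the
same diagrams when the collinear quark propagator has virtuality $\Lambda^2$. It has the
same flavor lines and the same heavy-quark bilinear, and we do not neglect it.

Thus $T_2$ and $T_3$ probe the same soft functions, and both are of the same power as
$\Bb^0\to D^0\pi^0$. One can check that this order is reached by taking $X=DP$, with $P$ a
soft pseudoscalar. At leading order in $1/N_c$, the amplitude contains
$\langle D|\bar c\gamma^\mu b|\Bb\rangle\langle MP|\bar q\gamma_\mu u|0\rangle$. The second
factor is a form factor at $s\sim Q\Lambda$, of size $\alpha_sf_Mf_P/s$~\cite{LB}. The
phase space of the extra meson supplies one power of $\Lambda$. Relative to the
color-allowed amplitude, which is proportional to $f_M$, the result is of order
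$\alpha_s\Lambda/Q$. This term contributes to $T_2$ for $X=D^0K^-$, $M=K^0$, and to $T_3$
for $X=D^0K^0$, $M=K^-$.

There are five exotic tetraquark multiplets, with
$(S,I)=(-1,0)$, $(-1,1)$, $(0,\frac32)$, $(1,1)$ and $(2,\frac12)$. The light-quark wave
functions that we need are, in this order,
\begin{align}
&T^0_{cs}=\tfrac1{\sqrt2}\,s(\bar u\bar d-\bar d\bar u);\nonumber\\
&T'^-_{cs}=s\bar u\bar u,\qquad
 T'^0_{cs}=\tfrac1{\sqrt2}\,s(\bar u\bar d+\bar d\bar u),\qquad
 T'^+_{cs}=s\bar d\bar d;\nonumber\\
&T_c^-=d\bar u\bar u,\qquad
 T_c^0=\tfrac1{\sqrt3}(d\bar u\bar d+d\bar d\bar u-u\bar u\bar u),\qquad
 T_c^+=\tfrac1{\sqrt3}(u\bar u\bar d+u\bar d\bar u-d\bar d\bar d);\\
&T^0_{c\bar s}=d\bar s\bar u,\qquad
 T^+_{c\bar s}=\tfrac1{\sqrt2}(u\bar s\bar u-d\bar s\bar d);\nonumber\\
&T^+_{c\bar s\bar s}=d\bar s\bar s .\nonumber
\end{align}
For $\Bb^0_s\to T_{c\bar s}M$, the two antiquark slots are interchanged, since $\bar s$ is
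then the spectator. Inserting these in (\ref{eq:flavor}) gives Table~\ref{tb:open}, which
lists every channel with a pion or kaon allowed by charge and strangeness. For example,
$B^-\to T_c^0\pi^-$ has $M^d_u=1$, and its amplitude is
$T_2X^u_{uu}+T_3X^d_{du}=(T_3-T_2)/\sqrt3$.

\begin{table}[ht]
\centering
\caption{Leading-power amplitudes for exotic open-charm states, without CKM factors. The
values of $T_2$ and $T_3$ are common only within a block. A zero denotes an amplitude
suppressed by $\Lambda/Q$. The table also holds with $\pi\to\rho$ and $K\to K^*$.}
\label{tb:open}
\vspace{4pt}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}[t]{lc}\hline\hline
Modes, $b\to c\bar ud$ & Amplitudes\\\hline
$\Bb^0\to T^0_{cs}K^0$ & $T_2/\sqrt2$\\\hline
$B^-\to T'^-_{cs}K^0$ & $T_2$\\
$\Bb^0\to T'^0_{cs}K^0$ & $T_2/\sqrt2$\\
$\Bb^0\to T'^-_{cs}K^+$ & $0$\\\hline
$B^-\to T_c^-\pi^0$ & $(T_3-T_2)/\sqrt2$\\
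$B^-\to T_c^0\pi^-$ & $(T_3-T_2)/\sqrt3$\\
$\Bb^0\to T_c^0\pi^0$ & $(T_3-T_2)/\sqrt6$\\
$\Bb^0\to T_c^+\pi^-$ & $(T_2-T_3)/\sqrt3$\\
$\Bb^0\to T_c^-\pi^+$ & $0$\\\hline
$B^-\to T^0_{c\bar s}K^-$ & $T_3$\\
$\Bb^0\to T^+_{c\bar s}K^-$ & $-T_3/\sqrt2$\\
$\Bb^0\to T^0_{c\bar s}\Kb^0$ & $0$\\\hline
$\Bb_s^0\to T^0_{c\bar s}\pi^0$ & $(T_3-T_2)/\sqrt2$\\
$\Bb_s^0\to T^+_{c\bar s}\pi^-$ & $(T_2-T_3)/\sqrt2$\\\hline
$\Bb_s^0\to T^+_{c\bar s\bar s}K^-$ & $T_3$\\\hline
$\Bb_s^0\to T_c^-K^+,\ T_c^0K^0$ & $0$\\\hline\hline
\end{tabular}\qquad
\begin{tabular}[t]{lc}\hline\hline
Modes, $b\to c\bar us$ & Amplitudes\\\hline
$B^-\to T^0_{cs}\pi^-$ & $-T_3/\sqrt2$\\
$\Bb^0\to T^0_{cs}\pi^0$ & $T_3/2$\\\hline
$B^-\to T'^-_{cs}\pi^0$ & $T_3/\sqrt2$\\
$B^-\to T'^0_{cs}\pi^-$ & $T_3/\sqrt2$\\
$\Bb^0\to T'^0_{cs}\pi^0$ & $T_3/2$\\
$\Bb^0\to T'^+_{cs}\pi^-$ & $T_3$\\
$\Bb^0\to T'^-_{cs}\pi^+$ & $0$\\\hline
$B^-\to T_c^-\Kb^0$ & $T_2$\\
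$B^-\to T_c^0K^-$ & $-T_2/\sqrt3$\\
$\Bb^0\to T_c^0\Kb^0$ & $T_2/\sqrt3$\\
$\Bb^0\to T_c^+K^-$ & $T_2/\sqrt3$\\\hline
$\Bb_s^0\to T^0_{c\bar s}\Kb^0$ & $T_2$\\
$\Bb_s^0\to T^+_{c\bar s}K^-$ & $T_2/\sqrt2$\\\hline
$\Bb_s^0\to T^0_{cs}K^0$ & $0$\\\hline
$\Bb_s^0\to T'^-_{cs}K^+,\ T'^0_{cs}K^0$ & $0$\\\hline
$\Bb_s^0\to T_c^-\pi^+,\ T_c^0\pi^0,\ T_c^+\pi^-$ & $0$\\\hline\hline
\end{tabular}
\end{table}

The 36 channels form 14 blocks. Isospin alone allows one amplitude in ten of the blocks
and two in the other four, or 18 in total. At leading power only ten remain: four blocks
vanish entirely, and every other block depends on a single number. In the four blocks with
two isospin amplitudes, we obtain
\begin{align}
&\Gamma(B^-\!\to T^0_{c\bar s}K^-):\Gamma(\Bb^0\!\to T^+_{c\bar s}K^-):
 \Gamma(\Bb^0\!\to T^0_{c\bar s}\Kb^0)=2:1:0,\label{eq:r1}\\
&\Gamma(B^-\!\to T'^-_{cs}K^0):\Gamma(\Bb^0\!\to T'^0_{cs}K^0):
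 \Gamma(\Bb^0\!\to T'^-_{cs}K^+)=2:1:0,\\
&\Gamma(T_c^-\pi^0):\Gamma(T_c^0\pi^-):\Gamma(T_c^0\pi^0):\Gamma(T_c^+\pi^-):
 \Gamma(T_c^-\pi^+)=3:2:1:2:0,\\
&\Gamma(T'^-_{cs}\pi^0):\Gamma(T'^0_{cs}\pi^-):\Gamma(T'^0_{cs}\pi^0):
 \Gamma(T'^+_{cs}\pi^-):\Gamma(T'^-_{cs}\pi^+)=2:2:1:4:0.\label{eq:r4}
\end{align}
In the last two lines, the initial state is $B^-$ or $\Bb^0$ according to the charge. The
nonzero entries have relative corrections of order $\Lambda/Q$, and the zeros are of order
$\Lambda^2/Q^2$. Isospin by itself fixes only the ratio of the two $B^-$ rates in each of
the last two lines.

These relations hold for each soft state $X$ separately, so they include the interference
between a resonance and its background. Since $D_s\pi$ has $I=1$, Eq.~(\ref{eq:r1}) implies
\begin{equation}
d\Gamma(B^-\to D_s^+\pi^-K^-):d\Gamma(\Bb^0\to D_s^+\pi^0K^-):
d\Gamma(\Bb^0\to D_s^+\pi^-\Kb^0)=2:1:0
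\label{eq:dalitz}
\end{equation}
at each point of the Dalitz region where the kaon is energetic and the pion is soft. This
can be tested without an amplitude analysis.

If SU(3) is imposed as well, the blocks are linked. The initial state and the Hamiltonian
give $\bar{\mathbf3}\otimes\mathbf8=\bar{\mathbf3}\oplus\mathbf6\oplus\overline{\mathbf{15}}$.
These representations occur three times in total in $\mathbf6\otimes\mathbf8$, and four
times in $\overline{\mathbf{15}}\otimes\mathbf8$. With SU(3) wave functions,
Eq.~(\ref{eq:flavor}) leaves only two amplitudes for each multiplet. Suppose that
$T^*_{cs0}(2870)$ and $T^*_{c\bar s0}(2900)$ belong to one sextet, as in scenario I
of~\cite{Chua}, with $T^0_{c\bar s}=d(\bar u\bar s-\bar s\bar u)/\sqrt2$. Then
\begin{equation}
A(\Bb^0\to T^0_{cs}K^0)+A(B^-\to T^0_{c\bar s}K^-)
+\sqrt2\,A(\Bb^0_s\to T^0_{c\bar s}\pi^0)=0,
\end{equation}
because the three terms are proportional to $T_2$, $-T_3$ and $T_3-T_2$.

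Heavy-quark spin symmetry gives a further relation. The argument is the one used for
ordinary mesons in~\cite{MPS,Mantry}. At leading order in $\alpha_s(Q)$, only
$\slashed nP_L$ acts on the heavy quarks. This matrix has rank one and commutes with
rotations about the decay axis, so it selects one spin component $s_0$ of the charm quark.
Let the light degrees of freedom of $X$ have spin $j$. For a meson of helicity zero, their
component along the axis is $-s_0$. The two members $J=j\pm\frac12$ of the doublet share
the same light matrix element, and
$|\langle\frac12\,s_0;\,j\,{-s_0}|J\,0\rangle|=1/\sqrt2$ for both. Hence
\begin{equation}
\Gamma(\Bb\to X_{j+1/2}M)=\Gamma(\Bb\to X_{j-1/2}M)\,
\big[1+\Ord(\alpha_s(Q),\Lambda/Q)\big].
\label{eq:spin}
\end{equation}
A scalar state has $j=\frac12$. The $1^+$ spin partners of $T^*_{cs0}(2870)$ and
$T^*_{c\bar s0}(2900)$ are thus produced at the same leading-power rates as the scalars.

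For the observed states, the following channels are CKM favored, occur at leading power,
and have only charged particles in the final state:
\begin{align}
&\Bb^0\to T^*_{cs0}(2870)^0K^{*0}\to D^+K^-\,K^+\pi^-,\\
&B^-\to T^*_{c\bar s0}(2900)^0K^-\to D_s^+\pi^-\,K^-,\label{eq:gold}\\
&\Bb^0_s\to T^*_{c\bar s0}(2900)^0\rho^0\to D_s^+\pi^-\,\pi^+\pi^- .
\end{align}
The mode $\Bb^0\to T^*_{c\bar s0}(2900)^0\Kb^0$ has the same CKM factor and phase space as
(\ref{eq:gold}), but is power suppressed. It provides a null test.

\section{Conclusion}
\label{sec:con}

We have derived the heavy-quark scaling of the topological amplitudes for $B$ decays into
a tetraquark and an energetic light meson. The leading amplitudes are those in which the
meson takes one constituent directly from the weak vertex, namely $T_2$ and $T_3$. The
amplitudes $T_1$ and $E$ are smaller by at least one power of $\Lambda/Q$. For hidden
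charm, this suppresses eight of the fourteen channels of~\cite{QQY} and makes
$\Bb^0_s\to T_{c\bar cu\bar s}K^-$ flavor specific. For open charm, it gives the
factorization formula (\ref{eq:fact}), twelve suppressed channels, the ratios
(\ref{eq:r1})--(\ref{eq:r4}) and the spin relation (\ref{eq:spin}). None of these needs
SU(3) or a model of the tetraquark.

The results are asymptotic and rest on the standard SCET power counting stated in
Section~\ref{sec:topo}. We have not computed the soft functions or the power corrections,
so absolute rates are not predicted. For $m_X=2.9$~GeV the meson energy is $1.8$~GeV,
compared with $2.3$~GeV in $\Bb\to D\pi$, and the light degrees of freedom of $X$ are
heavier than those of a $D$ meson. The corrections may therefore be sizable, and more so
for hidden charm. The double-charm modes $\Bb\to X\overline D$ and $\Bb\to\overline XD$
contain no energetic light meson and are not covered. Equation~(\ref{eq:dalitz}) offers a
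way to measure the size of the corrections without first establishing a tetraquark signal.

\end{document}
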